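\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,framed,xcolor}
\definecolor{shadecolor}{rgb}{0.90,0.90,0.90}
\numberwithin{equation}{section}
\def\i{{\rm i}}
\def\CD{{\cal D}}\def\CF{{\cal F}}\def\CG{{\cal G}}\def\CH{{\cal H}}
\def\CI{{\cal I}}\def\CL{{\cal L}}\def\CT{{\cal T}}\def\CX{{\cal X}}
\def\BZ{\mathbb{Z}}\def\BQ{\mathbb{Q}}\def\BR{\mathbb{R}}
\def\BC{\mathbb{C}}\def\BF{\mathbb{F}}
\def\T{{\rm T}}
\DeclareMathOperator{\Tr}{Tr}

\title{Completeness of duality defects in irrational torus CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the topological defect lines with discrete defect spectrum in the bosonic torus conformal field theory (CFT), without assuming that they preserve any current. For every central charge, we show that a simple line preserves, up to a rational rotation, all currents orthogonal to the charges of the chiral vertex operators. When there are no such operators, the duality defects obtained by half-space gauging are \emph{all} of the simple lines. In particular, the simple lines of a generic torus CFT are invertible. At $c=2$ we classify the lines at \emph{every} irrational point, with arbitrary B-field. The only lines beyond the duality defects come from an SU(2) symmetry of an orbifold, and we determine exactly where they exist.
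\end{abstract}

\section{Introduction and summary}\label{sec:intro}

\paragraph{Background:}
The symmetries of a two-dimensional CFT, invertible or not, are its topological defect lines \cite{PZ,CLSWY}. There are many ways to construct such lines, but few ways to show that a list of them is complete. At $c=1$ one can use the representation theory of the Virasoro algebra \cite{FGRS,CLR}. For $c>1$ the Virasoro primaries have unbounded multiplicities, and one usually restricts attention to lines that preserve a larger chiral algebra. Choi, Lam and Rayhaun recently remarked that they know of no compact unitary CFT with $c>1$ whose full category of lines has been determined \cite{CLR}. Whether generic irrational CFTs have non-invertible lines at all was asked in \cite[section 8.2]{CLSWY}.

\paragraph{Half-space gauging:}
The torus CFT $\CT_\Gamma$ of central charge $c$ is specified by an even self-dual lattice $\Gamma\subset V=V_+\oplus V_-$, where $V_\pm\cong\BR^c$ and
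\begin{align}
(x,y)=x_+\cdot y_+-x_-\cdot y_-\ .
\end{align}
Its Hilbert space is $\CH=\bigoplus_{\gamma\in\Gamma}\CF_\gamma$. Here $\CF_\gamma$ is the Fock module of the currents $J,\bar J$ whose primary has weights $h(\gamma)=\gamma_+^2/2$ and $\bar h(\gamma)=\gamma_-^2/2$. Each $b\in V$ gives a charge and an invertible line,
\begin{align}
Q_b=b_+\cdot J_0-b_-\cdot\bar J_0\ ,\qquad \eta_b=e^{2\pi\i Q_b}\ .
\end{align}
The charge acts on $\CF_\gamma$ as $(b,\gamma)$, and the lines $\eta_b$ form the group $V/\Gamma={\rm U}(1)^{2c}$.

We write $\Gamma_\BQ=\Gamma\otimes\BQ$ and call its elements rational. A subspace is rational if it is spanned by rational vectors. A \emph{rational rotation} from $\Gamma$ to $\Gamma'$ is an isometry $R:V\to V'$ with $RV_\pm=V'_\pm$ and $R\Gamma_\BQ=\Gamma'_\BQ$. For such an $R$ we set
\begin{align}
\Gamma_R=\Gamma\cap R^{-1}\Gamma'\ ,\qquad n_R=[\Gamma:\Gamma_R]\ .
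\end{align}
The theory $\CT_{\Gamma'}$ is then an orbifold of $\CT_\Gamma$ by the finite group $\Gamma_R^*/\Gamma\subset{\rm U}(1)^{2c}$. Gauging it on half of spacetime \cite{CCHLS,KOZ} gives a topological interface $\CD_R$. These interfaces were constructed by Bachas, Brunner and Roggenkamp \cite{BBR}; see also \cite{BNR}. The interface $\CD_R$ rotates the currents by $R$, and
\begin{align}\label{eq:DR}
\CD_R\big|_{\CF_\gamma}=
\begin{cases}
\sqrt{n_R}\times(\text{a unitary map onto }\CF_{R\gamma}) & \gamma\in\Gamma_R\ ,\\
0&\gamma\notin\Gamma_R\ .
\end{cases}
\end{align}
We denote the group of rational rotations from $\Gamma$ to itself by $\CG$. By a \emph{duality defect} we mean any line $\eta_a\times\CD_R$ with $R\in\CG$, including the invertible ones.

\paragraph{Motivations:}
Nagoya and Shimamori \cite{NS} found a duality defect with a non-commutative fusion algebra at five irrational points of the $c=2$ theory without B-field. Further duality defects at $c=2$ were studied in \cite{DGHM,Furuta}, and their relation to complex multiplication (CM) was developed in \cite{AV}. The torus defects of these works act linearly on the currents. A general topological line, however, only has to commute with the Virasoro algebras, and rational points do have lines that break the currents \cite{FGRS,TW}. This leaves two questions.
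\begin{itemize}
\item Does an irrational torus CFT have lines other than the duality defects?
\item What is the complete list of lines at a given irrational point with $c=2$?
\end{itemize}

\paragraph{Summary:}
Throughout, a line or interface is unitary and topological, with finite quantum dimension and a discrete spectrum of defect operators. The standard properties that we assume are listed in section \ref{sec:axioms}. Defects with continuous spectrum, such as those of \cite{ACGHP}, are not considered.

The answer is controlled by the charges of the chiral vertex operators. We define
\begin{align}\label{eq:WU}
\Gamma_\pm=\Gamma\cap V_\pm\ ,\qquad W={\rm Span}_\BR(\Gamma_+\oplus\Gamma_-)\ ,\qquad U=W^\perp\ .
\end{align}
Both $W=W_+\oplus W_-$ and $U=U_+\oplus U_-$ are rational and non-degenerate. We obtain the following results.
\begin{enumerate}
\item In any torus CFT, every simple line preserves the currents along $U$, up to a rotation that is rational on $U$.
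\item If $\Gamma_\pm=0$, every simple line is a duality defect. At a generic point of the moduli space, the simple lines form the group ${\rm U}(1)^{2c}\rtimes\BZ_2$.
\item If $\Gamma_+$ and $\Gamma_-$ have rank at most one, other lines exist if and only if the weight of some chiral vertex operator is a non-zero perfect square. All of them are then obtained from SU(2) rotations in a finite abelian orbifold.
\end{enumerate}
The first three statements hold for every $c$. At $c=2$ they cover all irrational points, and the outcome is shown in Table \ref{table}. At each of the five points of \cite{NS}, the complete fusion algebra is graded by $\BF^1\rtimes\BZ_2$, where $\BF^1$ is the group of elements of modulus one in a biquadratic field. This group is not finitely generated, and the defect of \cite{NS} accounts for a cyclic subgroup of it.

The main new step is arithmetic. We show that the pairs of charges connected by a simple line cannot obey a polynomial equation unless the whole lattice that they generate obeys it. An irrational spectrum supplies such equations, and they force the line to act linearly on the charges.

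\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
$E_\tau$ is isogenous to & CM curves & Group $\CG$ & Other simple lines\\
\midrule
neither $E_\rho$ nor $\overline{E}_\rho$ & none & $\BZ_2$ or $\BZ_2^2$ & none\\
neither $E_\rho$ nor $\overline{E}_\rho$ & one & $\BF^1$ or $\BF^1\rtimes\BZ_2$ & none\\
neither $E_\rho$ nor $\overline{E}_\rho$ & both & $\BF^1\rtimes\BZ_2$ & none\\
exactly one of them & none & $\BZ_2^2$ & iff an isogeny has square degree\\
both of them & none & $\BZ_2^3$ & iff an isogeny has square degree\\
\bottomrule
\end{tabular}
\caption{The irrational points $(\tau,\rho)$ of the $c=2$ torus CFT. Here $E_\tau=\BC/(\BZ+\tau\BZ)$, and $\BF$ is the field generated by those of $\tau,\rho$ that are imaginary quadratic. The alternative in the first two rows is decided by \eqref{eq:reflection}. The last column refers to the isogenies of the first column, and the lines in question are given by \eqref{eq:su2lines}.}
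\label{table}
\end{table}

Section \ref{sec:general} proves the three statements above. Section \ref{sec:c2} specializes to $c=2$, derives Table \ref{table} and describes the fusion algebra. Section \ref{sec:conclusion} lists the remaining problems. Two derivations are placed in appendix \ref{app}.

\section{Topological lines of the torus CFT at arbitrary central charge}\label{sec:general}

In this section $\CL$ is a simple interface from $\CT_\Gamma$ to $\CT_{\Gamma'}$. A line is the case $\Gamma'=\Gamma$. We first constrain the charges that $\CL$ connects, then pass from charges to currents, and finally identify $\CL$.

\subsection{Assumptions}\label{sec:axioms}
Let $H=\Delta-c/12$ with $\Delta=L_0+\bar L_0$. For operators $X,Y:\CH\to\CH'$ that intertwine $H$, we write
\begin{align}
\langle X,Y\rangle_\beta=e^{-\pi^2c/(3\beta)}\,\Tr_\CH\big(X^\dagger Y e^{-\beta H}\big)\ .
\end{align}
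We use the usual properties of topological defects in a compact unitary CFT \cite{PZ,CLSWY}.
\begin{itemize}
\item[(A1)] An interface defines an operator, denoted by the same symbol, that intertwines both Virasoro algebras and maps the vacuum to a positive multiple of the vacuum. Direct sum, fusion and orientation reversal $\CL\mapsto\overline\CL$ correspond to sum, product and adjoint. Every interface is a finite direct sum of simple ones.
\item[(A2)] The operators joining $\CL_1$ to $\CL_2$ form a unitary Virasoro module $\CH_{\CL_1,\CL_2}$ with discrete spectrum, and the Cardy condition holds:
\begin{align}\label{eq:cardy}
\langle\CL_1,\CL_2\rangle_\beta=\Tr_{\CH_{\CL_1,\CL_2}}e^{-4\pi^2\Delta/\beta}<\infty\ .
\end{align}
For simple $\CL_1$ and $\CL_2$, the space of states with $\Delta=0$ is one-dimensional if they are isomorphic and zero otherwise.
\item[(A3)] Correlation functions with defects are local. They obey the state--operator correspondence and the Ward identities, and a torus correlator can be computed in either channel.
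\end{itemize}
From \eqref{eq:cardy}, simple interfaces satisfy the familiar high-temperature orthogonality relation (see e.g.\ \cite{PS,LOST})
\begin{align}\label{eq:orth}
\lim_{\beta\to0}\langle\CL_1,\CL_2\rangle_\beta=\delta_{\CL_1,\CL_2}\ .
\end{align}
Thus non-isomorphic simple interfaces are \emph{linearly independent} as operators, and we may identify an interface with its operator. Fusion with an invertible line preserves simplicity. The interface $\CD_R$ is simple, because \eqref{eq:DR} gives $\overline\CD_R\times\CD_R=\sum_{a\in\Gamma_R^*/\Gamma}\eta_a$, which contains the identity once.

\subsection{Charge support}\label{sec:support}
Let $P_\gamma$ be the projector onto $\CF_\gamma$. We define the charge support of $\CL$ and the lattice that it generates:
\begin{align}
\Sigma=\{(\gamma',\gamma)\in\Gamma'\oplus\Gamma\mid P_{\gamma'}\CL P_\gamma\neq0\}\ ,\qquad \Lambda={\rm Span}_\BZ\,\Sigma\ .
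\end{align}
For $s=(a,b)\in V'/\Gamma'\times V/\Gamma$, the simple interface $\CL_s=\eta_a\times\CL\times\eta_{-b}$ is obtained by multiplying each block $P_{\gamma'}\CL P_\gamma$ by the character
\begin{align}
\chi_s(\gamma',\gamma)=e^{2\pi\i[(a,\gamma')-(b,\gamma)]}\ .
\end{align}
Two characters that agree on $\Sigma$ agree on $\Lambda$. Hence
\begin{align}\label{eq:stab}
\CL_s=\CL_t\qquad\Longleftrightarrow\qquad\chi_s|_\Lambda=\chi_t|_\Lambda\ .
\end{align}

\begin{shaded}
\noindent\textbf{Lemma 1.} A polynomial on $\Gamma'\oplus\Gamma$ that has rational coefficients in a lattice basis and vanishes on $\Sigma$ also vanishes on $\Lambda$.
\end{shaded}

To prove this, let $f$ be a function on $\Gamma'\oplus\Gamma$ that is periodic modulo an integer $N$ and vanishes on $\Sigma$. Since the lattices are self-dual, it has a finite Fourier expansion $f=\sum_sf_s\chi_s$. The operator $\sum_sf_s\CL_s$ has the blocks $f(\gamma',\gamma)P_{\gamma'}\CL P_\gamma$, and so
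\begin{align}
\sum_sf_s\,\CL_s=0\ .
\end{align}
Divide the labels $s$ into classes on which $\CL_s$ is the same interface. By linear independence, the $f_s$ in each class add up to zero. By \eqref{eq:stab}, the characters in one class agree on $\Lambda$. Therefore $f$ vanishes on $\Lambda$.

Now let $q$ be a polynomial as in the lemma, rescaled to have integer coefficients. The function $f=e^{2\pi\i q/N}-1$ is periodic modulo $N$ and vanishes on $\Sigma$. It follows that $N$ divides every value of $q$ on $\Lambda$. Since $N$ is arbitrary, $q|_\Lambda=0$, which proves Lemma 1.

We also need the following fact:
\begin{align}\label{eq:fullrank}
\text{the projections of $\Lambda$ to $\Gamma$ and to $\Gamma'$ have finite index.}
\end{align}
If the first did not, some $b\neq0$ would be orthogonal to it, and $\CL\times\eta_{tb}=\CL$ for every real $t$. Then
\begin{align}
\langle\overline\CL\times\CL,\eta_{tb}\rangle_\beta=\langle\CL,\CL\rangle_\beta\longrightarrow1\qquad(\beta\to0)\ .
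\end{align}
By \eqref{eq:orth}, infinitely many different lines $\eta_{tb}$ would be summands of $\overline\CL\times\CL$, contrary to (A1). The same argument for $\overline\CL$ handles the other projection.

\subsection{Irrationality of the spectrum}
The eigenvalues of $L_0$ on $\CF_\gamma$ lie in $h(\gamma)+\BZ$. Since $\CL$ intertwines $L_0$, the real quadratic form
\begin{align}
q(\gamma',\gamma)=h(\gamma')-h(\gamma)
\end{align}
takes integer values on $\Sigma$. Choose a basis $1,\omega_1,\dots,\omega_r$ of the $\BQ$-vector space spanned by $1$ and the coefficients of $q$. Then
\begin{align}
q=q_0+\omega_1q_1+\dots+\omega_rq_r
\end{align}
with rational quadratic forms $q_i$. The forms $q_1,\dots,q_r$ vanish on $\Sigma$, so by Lemma 1 they vanish on $\Lambda$. Thus $q$ is rational on all of $\Lambda$. Because $\Lambda$ is closed under addition, we can polarize:
\begin{align}\label{eq:polar}
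\gamma'_+\cdot\delta'_+-\gamma_+\cdot\delta_+\in\BQ\qquad\text{for all }(\gamma',\gamma),\,(\delta',\delta)\in\Lambda\ .
\end{align}

Suppose that $(0,\gamma)\in\Lambda$. By \eqref{eq:polar} and \eqref{eq:fullrank}, the pairing of $\gamma_+$ with every $\delta\in\Gamma$ is rational. Self-duality gives $\gamma_+\in\Gamma_\BQ$, and then also $\gamma_-=\gamma-\gamma_+\in\Gamma_\BQ$. This means that $\gamma\in W$.

Consider the projection $\Lambda\otimes\BR\to V'$. It is onto by \eqref{eq:fullrank}. Its kernel is spanned by lattice vectors, so it lies in $0\oplus W$. For $b\in U$, the linear function $(\gamma',\gamma)\mapsto(b,\gamma)$ vanishes on this kernel. There is therefore a unique vector $Rb\in V'$ such that
\begin{align}
(Rb,\gamma')=(b,\gamma)\qquad\text{for all }(\gamma',\gamma)\in\Lambda\ .
\end{align}
The map $R:U\to V'$ is linear and sends rational vectors to rational vectors. Restricting the last equation to $\Sigma$, we find
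\begin{align}\label{eq:charges}
Q'_{Rb}\,\CL=\CL\,Q_b\qquad(b\in U)\ .
\end{align}

\subsection{From charges to currents}
We next show that an identity of charges implies an identity of currents. In the language of conformal defects, this is the vanishing of the tilt operator of an unbroken symmetry \cite{DKS,ACGR}. We derive it in a form that treats the two chiralities separately.

\begin{shaded}
\noindent\textbf{Lemma 2.} Let $j,\bar\jmath$ be Hermitian currents of weights $(1,0)$ and $(0,1)$ in $\CT_\Gamma$, and let $j',\bar\jmath'$ be such currents in $\CT_{\Gamma'}$. If $(j'_0+\bar\jmath'_0)\CL=\CL(j_0+\bar\jmath_0)$, then $j'=j$ and $\bar\jmath'=\bar\jmath$ on the interface. In particular, $\|j'\|=\|j\|$ and $\|\bar\jmath'\|=\|\bar\jmath\|$.
\end{shaded}

Since $\CL$ is topological, a bulk operator can be moved onto it from either side without changing its weights or its norm. Hence $\varphi=j'-j$ and $\bar\varphi=\bar\jmath'-\bar\jmath$ are primaries in $\CH_{\CL,\CL}$ of weights $(1,0)$ and $(0,1)$. The operator
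\begin{align}
X=(j'_0+\bar\jmath'_0)\CL-\CL(j_0+\bar\jmath_0)
\end{align}
is the interface with $\int_0^{2\pi}\frac{d\sigma}{2\pi}(\varphi+\bar\varphi)$ inserted on it. The trace in $\langle X,X\rangle_\beta$ is a torus correlator with two such interfaces, which we place at Euclidean times $0$ and $\beta/2$.

We evaluate it in the crossed channel, whose state space is $\CH_{\CL,\CL}$. By (A2), this space has a unique ground state and a gap. Up to terms that are exponentially small as $\beta\to0$, the torus can therefore be replaced by the infinite cylinder of circumference $\beta$. That cylinder is conformal to the plane with one straight interface, so the two-point function is fixed by conformal invariance. At separation $\sigma$ along the interfaces it equals
\begin{align}
\big(\|\varphi\|^2+\|\bar\varphi\|^2\big)\,\frac{(\pi/\beta)^2}{\cosh^2(\pi\sigma/\beta)}\ .
\end{align}
There is no mixed term, because $\varphi$ and $\bar\varphi$ have different weights. Integrating over the two insertion points gives
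\begin{align}
\lim_{\beta\to0}\beta\,\langle X,X\rangle_\beta=\|\varphi\|^2+\|\bar\varphi\|^2\ .
\end{align}
If $X=0$, unitarity forces $\varphi=\bar\varphi=0$. This proves Lemma 2.

Applied to \eqref{eq:charges}, the lemma gives the gluing conditions
\begin{align}\label{eq:glue}
(Rb)_+\cdot J'=b_+\cdot J\ ,\qquad(Rb)_-\cdot\bar J'=b_-\cdot\bar J\qquad\text{on }\CL
\end{align}
for $b\in U$, together with $|(Rb)_\pm|=|b_\pm|$. Hence $R$ maps $U_\pm$ isometrically into $V'_\pm$.

It remains to identify the image of $R$. For $w'\in\Gamma'_+$, there is a unique $u\in U$ with $(Rb,w')=(b,u)$ for all $b\in U$. This vector is rational, and it is orthogonal to $U_-$. It is thus a rational vector of $V_+$, so $u\in W\cap U=0$. The same holds for $w'\in\Gamma'_-$, and therefore $RU\subset U'$. Repeating the argument for $\overline\CL$ shows that $\dim U'\le\dim U$. We have proved the following.

\begin{shaded}
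\noindent\textbf{Result 1: preserved currents.} For every simple topological interface between two torus CFTs, there is an isometry $R$ of $U$ onto $U'$ such that \eqref{eq:glue} holds for all $b\in U$. It maps $U_\pm$ onto $U'_\pm$ and rational vectors to rational vectors.
\end{shaded}

\subsection{Completeness of the duality defects}\label{sec:complete}
Interfaces that preserve all the currents are known \cite{FGRS,BBR}. We need the following statement and include its short derivation.

\begin{shaded}
\noindent\textbf{Lemma 3.} If a simple interface obeys \eqref{eq:glue} for all $b\in V$, where $R$ is a rational rotation, then it equals $\eta_a\times\CD_R$ for some $a$.
\end{shaded}

The line $\CX=\CL\times\overline\CD_R$ is transparent to all currents. Its twisted sector $\CH_{1,\CX}$ is non-zero by \eqref{eq:cardy}, since $\CX$ has a positive vacuum eigenvalue. This sector is a unitary module of the currents, with the Sugawara stress tensor. Among its states of lowest energy we can choose a charge eigenstate, which is a Fock primary. Inserting a parallel line $\eta_a$ acts on the sector by spectral flow and shifts all charges by the same vector. For a suitable $a$, the chosen primary becomes neutral, and so it has $\Delta=0$. By \eqref{eq:cardy},
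\begin{align}
\langle\eta_a\times\CD_R,\CL\rangle_\beta=\langle\eta_a,\CX\rangle_\beta\geq1\ ,
\end{align}
and \eqref{eq:orth} gives $\CL=\eta_a\times\CD_R$.

If $\Gamma_\pm=0$, then $U=V$, and Result 1 supplies the hypothesis of Lemma 3. Moreover, \eqref{eq:DR} shows that $\eta_a\times\CD_R=\CD_R$ precisely when $a\in(R\Gamma_R)^*=\Gamma'+R\Gamma$. This gives our second result.

\begin{shaded}
\noindent\textbf{Result 2: completeness.} Suppose that $\Gamma_+=\Gamma_-=0$. Then the simple topological lines of $\CT_\Gamma$ are, without repetition,
\begin{align}\label{eq:list}
\eta_a\times\CD_R\ ,\qquad R\in\CG\ ,\qquad a\in V/(\Gamma+R\Gamma)\ .
\end{align}
A topological interface from $\CT_\Gamma$ to another torus CFT exists if and only if the two lattices are related by a rational rotation.
\end{shaded}

A fixed non-zero lattice vector is chiral only on a proper analytic subset of the moduli space. Likewise, a fixed element of ${\rm O}(c,c;\BQ)$ other than $\pm1$ preserves $V_\pm$ only on a proper analytic subset. Outside the countable union of these subsets, $\Gamma_\pm=0$ and $\CG=\{\pm1\}$. The list \eqref{eq:list} then reduces to the group ${\rm U}(1)^{2c}\rtimes\BZ_2$.

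\subsection{Chiral lattices of rank one}\label{sec:rankone}
We now take $\Gamma'=\Gamma$ and allow each of $\Gamma_\pm$ to have rank zero or one. When it is non-zero, we write
\begin{align}
\Gamma_\pm=\BZ v_\pm\ ,\qquad k_\pm=|v_\pm|^2/2\in\BZ_{>0}\ .
\end{align}
We describe the holomorphic side and drop the subscript. The other side is treated in the same way.

By Result 1, $\CL$ commutes with the Sugawara tensor of the currents along $U_+$. It also commutes with the full stress tensor. It therefore commutes with their difference, which generates the $c=1$ Virasoro algebra ${\rm Vir}_v$ of the boson along $v$. This boson has momentum $p=m/\sqrt{2k}$ in $\CF_\gamma$, where $m=(v,\gamma)\in\BZ$.

\paragraph{$k$ is not a perfect square.}
The Fock module of one boson with momentum $p$ is an irreducible Virasoro module of weight $p^2/2$ unless $\sqrt2\,p\in\BZ$. For $p=0$ it is the sum of the irreducible modules of weights $n^2$, $n=0,1,2,\dots$ \cite{KR}. In our case every $m\neq0$ gives an irreducible module, and its weight $m^2/(4k)$ is not of the form $n^2$. Each block $P_{\gamma'}\CL P_\gamma$ intertwines ${\rm Vir}_v$, so
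\begin{align}
(v,\gamma')^2-(v,\gamma)^2=0\qquad\text{on }\Sigma\ .
\end{align}
By Lemma 1, this also holds on $\Lambda$. A group is never the union of two proper subgroups, so $(v,\gamma')=\epsilon\,(v,\gamma)$ on $\Lambda$ with a single sign $\epsilon$. By Lemma 2, the gluing condition \eqref{eq:glue} extends to $b=v$ with $Rv=\epsilon v$.

If neither of $k_\pm$ is a square, we have extended $R$ to an element of $\CG$. Lemma 3 then shows that $\CL$ is a duality defect.

\paragraph{$k$ is a perfect square.}
The vector $r=v/\sqrt k$ is now rational and has $|r|^2=2$. A hyperbolic plane in $\Gamma$ contains two orthogonal vectors of norms $2$ and $-2$. By Witt's extension theorem, an isometry of $\Gamma_\BQ$ maps them to $r_+$ and $r_-$, or one of them to the corresponding $r_\pm$ if only one $k_\pm$ is a square. Let $\Gamma^\natural$ be the image of $\Gamma$.

The theory $\CT_{\Gamma^\natural}$ is a finite abelian orbifold of $\CT_\Gamma$, and we call the gauging interface $\CI$. The spaces $W$ and $U$ are unchanged, and so are the classes of $k_\pm$ modulo rational squares. For each square $k_\pm$, the new theory has an $\widehat{\mathfrak{su}}(2)_1$ current algebra. We denote the resulting symmetry by $\mathsf K={\rm SU}(2)$ or ${\rm SU}(2)\times{\rm SU}(2)$.

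Let $\CL^\natural$ be a simple line of $\CT_{\Gamma^\natural}$. In appendix \ref{app:su2} we show that there are $g,g'\in{\rm SU}(2)$ such that $g'\times\CL^\natural\times g^{-1}$ is transparent to $r\cdot J$. These rotations commute with the currents along $U$ and with all currents of the opposite chirality. We can thus treat the two sides one after the other, using the preceding paragraph for a side with non-square $k$. The resulting line obeys the hypothesis of Lemma 3.

Finally, every simple line $\CL$ of $\CT_\Gamma$ is a summand of $\overline\CI\times(\CI\times\CL\times\overline\CI)\times\CI$, because $\overline\CI\times\CI$ contains the identity. We reach the following conclusion.

\begin{shaded}
\noindent\textbf{Result 3: chiral lattices of rank at most one.} If neither of $k_\pm$ is a perfect square, the list \eqref{eq:list} is complete. Otherwise, the simple lines of $\CT_{\Gamma^\natural}$ are the lines $g_1\times\CD\times g_2$, where $g_1,g_2\in\mathsf K$ and $\CD$ is a duality defect of $\CT_{\Gamma^\natural}$. The simple lines of $\CT_\Gamma$ are then the simple summands of
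\begin{align}\label{eq:su2lines}
\overline\CI\times g_1\times\CD\times g_2\times\CI\ ,
\end{align}
and some of them are not duality defects.
\end{shaded}

To verify the last claim, let $g\in{\rm SU}(2)$ tilt the current $r\cdot J$ by an angle $\alpha$. The expectation value of $\overline\CI\times g\times\CI$ in the normalized state of this current is $n\cos\alpha$, where $n=[\Gamma:\Gamma\cap\Gamma^\natural]$. A duality defect has $Rv=\pm v$ and gives $\pm\sqrt{n_R}$, so a sum of duality defects gives an algebraic number. It suffices to take $\cos\alpha$ transcendental. At $c=1$, such lines are the continuous families of \cite{FGRS,TW}.

\section{Example: the $c=2$ bosonic torus CFT}\label{sec:c2}

We now make the classification explicit in terms of the complex structure modulus $\tau$ and the complexified K\"ahler modulus $\rho$. The real part of $\rho$ is the B-field.

\subsection{Chiral lattices and isogenies}
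Arrange the four momentum and winding numbers in an integer $2\times2$ matrix $\gamma$, and put $u_\tau=(\tau,1)^\T$. Identifying $V_\pm$ with $\BC$, the left- and right-moving momenta are
\begin{align}
p_+(\gamma)=\frac{u_\tau^\T\,\gamma\,\bar u_\rho}{\sqrt{2\,{\rm Im}\,\tau\;{\rm Im}\,\rho}}\ ,\qquad
p_-(\gamma)=\frac{u_\tau^\T\,\gamma\,u_\rho}{\sqrt{2\,{\rm Im}\,\tau\;{\rm Im}\,\rho}}\ ,
\end{align}
and $|p_+|^2-|p_-|^2=2\det\gamma$. The equation $p_-(\gamma)=0$ reads
\begin{align}
(\gamma_{11}\rho+\gamma_{12})\,\tau=-(\gamma_{21}\rho+\gamma_{22})\ .
\end{align}
It says that multiplication by $\gamma_{11}\rho+\gamma_{12}$ maps $\BZ+\tau\BZ$ into $\BZ+\rho\BZ$, with index $|\det\gamma|$ when $\gamma\neq0$. The equation $p_+(\gamma)=0$ is the same with $\bar\rho$ in place of $\rho$. Hence
\begin{align}
\Gamma_+\cong{\rm Hom}(E_\tau,E_\rho)\ ,\qquad\Gamma_-\cong{\rm Hom}(E_\tau,\overline E_\rho)\ ,
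\end{align}
and the weight of a chiral vertex operator is the degree of the corresponding isogeny.

These lattices have rank two exactly when $\tau$ and $\rho$ lie in the same imaginary quadratic field, which is the condition for the CFT to be rational \cite{GV}. At every irrational point both ranks are therefore at most one, and Results 2 and 3 apply. If one of the ranks equals one, neither curve has CM. It remains to compute $\CG$.

\subsection{The group of rational rotations}

\paragraph{With an isogeny.}
Suppose that $\Gamma_+$ has rank one; the case of $\Gamma_-$ is the same. Then $U_+$ is a line. An element $R\in\CG$ acts by signs on $W_+$, $W_-$ and $U_+$. If $\epsilon$ is its sign on $U_+$, then $(R-\epsilon)U$ is a rational subspace of $U_-$. It lies in $W\cap U=0$, so $R=\epsilon$ on all of $U$. Conversely, any choice of signs on $W_+$, $W_-$ and $U$ is a rational rotation. This gives $\CG=\BZ_2^2$ if $W_-=0$ and $\CG=\BZ_2^3$ otherwise.

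\paragraph{Without an isogeny.}
Suppose that $\Gamma_\pm=0$. An isometry of $\Gamma_\BQ$ preserves the determinant, and so it preserves or exchanges the two rulings of the cone of rank-one matrices. It therefore has one of the classical forms
\begin{align}
\gamma\mapsto A\gamma B^\T\quad\text{or}\quad\gamma\mapsto A\gamma^\T B^\T\ ,\qquad A,B\in{\rm GL}(2,\BQ)\ ,\quad\det A\,\det B=1\ .
\end{align}
It belongs to $\CG$ precisely when it pulls $p_-$ back to a combination of $p_-$ and $\bar p_-$. The pull-back is a tensor of rank one. The only such tensors in the span of $u_\tau\otimes u_\rho$ and $\bar u_\tau\otimes\bar u_\rho$ are the multiples of these two. The second form would require $B^\T u_\rho$ to be proportional to $u_\tau$ or $\bar u_\tau$, which would give an isogeny. For the first form there are two possibilities.

The first possibility is $A^\T u_\tau=\lambda u_\tau$ and $B^\T u_\rho=\mu u_\rho$. Let $F_\tau=\BQ(\tau)$ if $\tau$ is imaginary quadratic, and $F_\tau=\BQ$ otherwise. A rational matrix $A$ of this kind exists exactly when $\lambda\in F_\tau$, and it has $\det A=|\lambda|^2$. The same holds for $B$ and $\mu\in F_\rho$. The transformation rotates both planes,
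\begin{align}
p_+\mapsto\lambda\bar\mu\,p_+\ ,\qquad p_-\mapsto\lambda\mu\,p_-\ .
\end{align}
Since $p_-$ is injective on $\Gamma_\BQ$, it is determined by $z=\lambda\mu$, which lies in
\begin{align}
\BF^1=\{z\in\BF\mid z\bar z=1\}\ ,\qquad\BF=F_\tau F_\rho\ .
\end{align}
Every $z\in\BF^1$ occurs. If at most one curve has CM, we take $(\lambda,\mu)=(z,1)$ or $(1,z)$. If both have CM, the map $\gamma\mapsto u_\tau^\T\gamma u_\rho$ identifies $\Gamma_\BQ$ with the biquadratic field $\BF$. Multiplication by $z$ is then a rational map. It multiplies $p_-$ by $z$ and $p_+$ by $\kappa(z)$, where $\kappa$ is the automorphism that fixes $\tau$ and conjugates $\rho$. As $\kappa$ commutes with complex conjugation, $|\kappa(z)|=1$.

The second possibility is $A^\T u_\tau=\lambda\bar u_\tau$ and $B^\T u_\rho=\mu\bar u_\rho$. The transformation is then a reflection in both planes, so it has order two and inverts the rotations. The matrix $A$ is a rational multiple of an integer matrix describing an isogeny $\overline E_\tau\to E_\tau$, whose degree is $-\det A$ up to a rational square. The condition $\det A\,\det B=1$ can be met if and only if
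\begin{align}\label{eq:reflection}
\begin{gathered}
\text{there are isogenies }\overline E_\tau\to E_\tau\text{ and }\overline E_\rho\to E_\rho\\
\text{whose degrees multiply to a perfect square.}
\end{gathered}
\end{align}
When both curves have CM, this always holds, since $\lambda=\mu=1$ is allowed. Altogether,
\begin{align}
\CG=\begin{cases}\BF^1\rtimes\BZ_2&\text{if \eqref{eq:reflection} holds}\ ,\\ \BF^1&\text{otherwise}\ .\end{cases}
\end{align}
For $\BF=\BQ$ we have $\BF^1=\{\pm1\}$. In the other cases $\BF^1$ is not finitely generated. Indeed, it contains $x/\bar x$ for every non-zero $x$ in an imaginary quadratic field, and infinitely many primes split in that field.

\begin{shaded}
\noindent\textbf{Result 4: all irrational points at $c=2$.} The simple lines of an irrational $c=2$ torus CFT include the duality defects \eqref{eq:list}, with $\CG$ as in Table \ref{table}. There are further lines if and only if $E_\tau$ has an isogeny of square degree to $E_\rho$ or $\overline E_\rho$. In that case the complete list is given by \eqref{eq:su2lines}.
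\end{shaded}

\subsection{The complete non-commutative fusion algebra}\label{sec:fusion}
The composition of duality defects was computed in \cite{BBR}. Wherever \eqref{eq:list} is complete, it gives the entire fusion algebra of the theory, so we record it in our notation. Let $\CD_1$ and $\CD_2$ be duality defects with rotations $R_1$ and $R_2$. Put $R=R_1R_2$ and $\Gamma_{12}=\Gamma_{R_2}\cap\Gamma_R$. Then
\begin{align}\label{eq:fusion}
\begin{aligned}
\CD_1\times\eta_b&=\eta_{R_1b}\times\CD_1\ ,\\
\CD_1\times\CD_2&=\frac{1}{[\Gamma_R:\Gamma_{12}]}\sqrt{\frac{n_{R_1}n_{R_2}}{n_R}}\ \sum_{a\in\Gamma_{12}^*/\Gamma_R^*}\CD\times\eta_a\ .
\end{aligned}
\end{align}
Here $\CD$ is any one of the simple summands, all of which have rotation $R$. A derivation is given in appendix \ref{app:fusion}.

We close this section with the five points of \cite{NS}. They solve $G=K^\T G^{-1}K$ with vanishing B-field, where
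\begin{align}
K=\begin{pmatrix}N'&-1\\N'&1\end{pmatrix}\ ,\qquad G=\sqrt{-\frac{2N'}{D}}\,(K+K^\T)\ ,\qquad D=(N'-1)^2-4N'\ ,
\end{align}
and $N'=1,\dots,5$. Their moduli are $\tau=(N'-1+\sqrt D)/2$ and $\rho=\sqrt{-2N'}$. The defect of \cite{NS} acts on the two chiralities by $\pm G^{-1}K$. The matrix $G^{-1}K$ is a rotation of the metric $G$, and its angle obeys $2\cos\vartheta={\rm tr}\,G^{-1}K=\sqrt{-D/(2N')}$. Thus $2\cos2\vartheta=-(N'-1)^2/(2N')$, and we find:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
\toprule
$N'$&1&2&3&4&5\\
\midrule
$F_\tau$&$\BQ(\i)$&$\BQ(\sqrt{-7})$&$\BQ(\sqrt{-2})$&$\BQ(\sqrt{-7})$&$\BQ(\i)$\\
$F_\rho$&$\BQ(\sqrt{-2})$&$\BQ(\i)$&$\BQ(\sqrt{-6})$&$\BQ(\sqrt{-2})$&$\BQ(\sqrt{-10})$\\
$2\cos2\vartheta$&$0$&$-1/4$&$-2/3$&$-9/8$&$-8/5$\\
\bottomrule
\end{tabular}
\end{center}
The two fields differ in each case, so all five points belong to the third row of Table \ref{table}. Their lines and fusion rules are exhausted by \eqref{eq:list} and \eqref{eq:fusion} with $\CG=\BF^1\rtimes\BZ_2$.

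The rotation of the defect of \cite{NS} has order eight for $N'=1$. It has infinite order for $N'\geq2$, because $2\cos2\vartheta$ is then not an algebraic integer. The additional $\BZ_2$ symmetry found in \cite{NS} is a reflection, and so are the rotations of the dressed defects introduced there. A reflection squares to the identity, which is why two dressed defects fuse into invertible lines.

\section{Conclusion and outlook}\label{sec:conclusion}
We have shown that an irrational spectrum forces the topological lines of a torus CFT to preserve currents. This determines all lines with discrete defect spectrum when the chiral lattices have rank at most one. It covers almost every point of the moduli space for each $c$, and every irrational point for $c=2$. The classification passes to finite orbifolds of these theories by the argument above \eqref{eq:su2lines}: each simple line of an orbifold is a summand of a listed line placed between two gauging interfaces.

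The following problems remain open.
\begin{itemize}
\item When a chiral lattice has rank two or more, Result 1 controls only the currents along $U$. In particular, we have not classified the lines at the rational points with $c=2$, where $U=0$.
\item The remote detectability proposal of \cite{CLR} requires every local operator outside the Virasoro vacuum module to be detected by some line. At a generic point with $c\geq2$, the Virasoro primary $J^1J^2$ is invariant under ${\rm U}(1)^{2c}\rtimes\BZ_2$. By Result 2, only a defect outside the class of section \ref{sec:axioms} can detect it. Classifying such defects needs a replacement for \eqref{eq:orth}.
\end{itemize}

\appendix
\section{Derivations of the results used in sections \ref{sec:rankone} and \ref{sec:fusion}}\label{app}

\subsection{Lines in the presence of $\widehat{\mathfrak{su}}(2)_1$}\label{app:su2}
Let $\CL$ be a simple line of $\CT_{\Gamma^\natural}$. It commutes with ${\rm Vir}_v$, which is the Sugawara algebra of $\widehat{\mathfrak{su}}(2)_1$. The two integrable level-one modules decompose under ${\rm SU}(2)\times{\rm Vir}_v$ as
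\begin{align}
\bigoplus_j\,(\text{spin }j)\otimes(\text{irreducible module of weight }j^2)\ ,
\end{align}
where $j$ runs over the non-negative integers or half-odd integers \cite{KR}. The Virasoro weight determines the spin, so $\CL$ commutes with the projector $\Pi_j$ onto spin $j$. States of spin $j$ have $\Delta\geq j^2$.

Let $C\subset{\rm SU}(2)$ be the conjugacy class with eigenvalues $e^{\pm\i\theta}$, where $\theta=\pi\sqrt2$. We claim that
\begin{align}\label{eq:claim}
g_1\times\CL\times g_2^{-1}=\CL\qquad\text{for some }g_1,g_2\in C\ .
\end{align}
To see this, we bound the function
\begin{align}
\Phi_\beta(g_1,g_2)=\langle\CL,\,g_1\times\CL\times g_2^{-1}\rangle_\beta
\end{align}
from both sides. It is non-negative by \eqref{eq:cardy}. It is continuous, since by the Cauchy--Schwarz inequality the contribution of each energy level is bounded by its contribution to $\langle\CL,\CL\rangle_\beta$.

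\paragraph{Upper bound.}
Suppose that \eqref{eq:claim} fails. By \eqref{eq:cardy}, $\Phi_\beta$ decreases to zero at each point of $C\times C$ as $\beta$ decreases to zero. By Dini's theorem, there is a $\beta_0$ with $\Phi_{\beta_0}\leq1/2$ on all of $C\times C$. Applying $\sum_ix_i^n\leq(\sum_ix_i)^n$ to the positive terms in \eqref{eq:cardy}, we obtain
\begin{align}\label{eq:upper}
\Phi_{\beta_0/n}\leq2^{-n}\quad\text{on }C\times C\ ,\qquad n=1,2,\dots\ .
\end{align}

\paragraph{Lower bound.}
Put $w_j=\langle\CL\Pi_j,\CL\Pi_j\rangle_\beta\geq0$, so that $\sum_jw_j=\langle\CL,\CL\rangle_\beta\geq1$. Since $\CL$ preserves the spin, Schur's lemma gives the average of $\Phi_\beta$ over $C\times C$ as
\begin{align}
\overline\Phi_\beta=\sum_jw_j\left(\frac{\sin(2j+1)\theta}{(2j+1)\sin\theta}\right)^2\ \geq\ \sum_j\frac{w_j}{4(2j+1)^4}\ .
\end{align}
For the inequality, let $m$ be the integer nearest to $\ell\sqrt2$, where $\ell=2j+1$. Then $|2\ell^2-m^2|\geq1$ implies $|\ell\sqrt2-m|\geq1/(4\ell)$, and so $|\sin\ell\theta|\geq1/(2\ell)$.

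Large spins carry little weight. With $j_*=2\pi\sqrt c/\beta$, the bound $\Delta\geq j^2$ gives
\begin{align}
\sum_{j>j_*}w_j\ \leq\ \exp\left(-\frac{\beta j_*^2}{2}+\frac{\beta c}{24}+\frac{\pi^2c}{3\beta}\right)\langle\CL,\CL\rangle_{\beta/2}\ \longrightarrow\ 0\qquad(\beta\to0)\ .
\end{align}
For small $\beta$ we therefore have $\overline\Phi_\beta\geq\frac18(2j_*+1)^{-4}$, which is of order $\beta^4$. This contradicts \eqref{eq:upper} and proves \eqref{eq:claim}.

\paragraph{The preserved current.}
The stabilizer of $\CL$ is a closed subgroup of ${\rm SU}(2)\times{\rm SU}(2)$. By \eqref{eq:claim} it contains an element of infinite order, so it has positive dimension. Hence $j'_0\CL=\CL j_0$ for two Hermitian $\mathfrak{su}(2)$ currents $j,j'$ that are not both zero. By Lemma 2, they have the same norm and agree on the line. Choose $g$ and $g'$ that rotate $j$ and $j'$ to the same multiple of $r\cdot J$. Then $g'\times\CL\times g^{-1}$ is transparent to $r\cdot J$, as required.

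\subsection{The fusion rules}\label{app:fusion}
The first line of \eqref{eq:fusion} follows directly from \eqref{eq:DR}. For the second, note that every summand of $\CD_1\times\CD_2$ obeys \eqref{eq:glue} with rotation $R$. Fix one simple summand $\CD$. By Lemma 3,
\begin{align}
\CD_1\times\CD_2=\sum_{a\in V/\Gamma_R^*}m_a\,\CD\times\eta_a\ ,\qquad m_a\in\BZ_{\geq0}\ ,\quad m_0>0\ ,
\end{align}
with finitely many non-zero terms. On $\CF_\gamma$ with $\gamma\in\Gamma_R$, the right-hand side acts as $f(\gamma)\CD$, where $f(\gamma)=\sum_am_ae^{2\pi\i(a,\gamma)}$.

By \eqref{eq:DR}, $f$ vanishes outside $\Gamma_{12}$, and on $\Gamma_{12}$ it has the constant modulus $f(0)=\sqrt{n_{R_1}n_{R_2}/n_R}$. The equality $|f(\gamma)|=f(0)$ requires all phases in the sum to coincide. Since $m_0>0$, they all equal one. Thus $f$ is $f(0)$ times the indicator function of $\Gamma_{12}$. Its Fourier expansion on $\Gamma_R$ is the second line of \eqref{eq:fusion}.

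\end{document}
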